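\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\s}{\mathcal{S}}

\begin{document}

\title{Stability for Erd\H{o}s--Ko--Rado type theorems, via induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis, Keller and Lifshitz proved a sharp stability theorem for increasing families whose $p_0$-biased measure is at most $p_0^t$ and whose $p$-biased measure, for some $p<p_0$, is not much less than $p^t$. They used it to obtain stability versions of several Erd\H{o}s--Ko--Rado type theorems. Their proof depends on a stability theorem for the biased edge-isoperimetric inequality, established in a separate paper, together with Russo's lemma and the Kruskal--Katona theorem.

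We give a short, self-contained proof that needs none of these. The main point is that the usual inductive comparison of two biased measures can carry the distance to the nearest subcube as a remainder term. The resulting constants are explicit and independent of $t$. We also give a short proof of the stability version of Wilson's theorem due to the same authors.
\end{abstract}

\section{Introduction}

\subsection{Background}

Write $[n]=\{1,\ldots,n\}$, and write $[n]^{(k)}$ for the collection of its $k$-element subsets. A family $\F\subset\p([n])$ is \emph{$t$-intersecting} if every two of its members, equal or not, share at least $t$ elements. It is \emph{increasing} if it contains all supersets of its members. For $B\subset[n]$, the family $\s_B:=\{A\subset[n]:B\subset A\}$ is called a \emph{$|B|$-umvirate}. The \emph{$p$-biased measure} of $\F$ is $\mu_p(\F):=\sum_{A\in\F}p^{|A|}(1-p)^{n-|A|}$.

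By the theorems of Erd\H{o}s, Ko and Rado~\cite{EKR} and of Wilson~\cite{Wilson}, when $k<n/(t+1)$ a largest $t$-intersecting subfamily of $[n]^{(k)}$ consists of the $k$-sets of a $t$-umvirate. Stability theorems say that a nearly largest family has few members outside some $t$-umvirate. Such theorems were found by Hilton and Milner~\cite{HM} and Frankl~\cite{Frankl} for $t=1$, and by Friedgut~\cite{Friedgut} for general $t$.

Ellis, Keller and Lifshitz~\cite{EKL} discovered that, in the biased setting, stability needs no intersection hypothesis. It is enough that the family be increasing and obey the extremal bound at one larger value of the bias. Their theorem therefore applies to many extremal problems at once.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{EKL} (Theorem~3.1 there), in the following form. Our $q$ is their $p_0$.

\begin{theorem}\label{thm:main}
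For $0<q<1$, put
\[
c:=\frac{q^2(1-q)^3}{6},\qquad C:=\frac1{q^2}\ln\frac1{cq}.
\]
Suppose that $t\in\mathbb N$, that $0<p<q$, and that $\F\subset\p([n])$ is increasing, with $\mu_q(\F)\le q^t$ and
\begin{equation}\label{eq:large}
\mu_p(\F)\ge
\begin{cases}
p^t\bigl(1-c(q-p)\bigr)&\text{if }p\ge1/C,\\
Cp^{t+1}&\text{if }p<1/C.
\end{cases}
\end{equation}
Put $\tilde c:=\bigl(\frac{1-q}{q}\bigr)^{\log_{1-q}(1-p)}$, and suppose that $\epsilon>0$ satisfies
\begin{equation}\label{eq:eps}
\mu_p(\F)\ge p^t\Bigl(1-\tilde c\,\epsilon^{\log_p(q)\log_{1-q}(1-p)}\Bigr)+(1-p)p^{t-1}\epsilon.
\end{equation}
Then $\mu_p(\F\setminus\s_B)\le(1-p)p^{t-1}\epsilon$ for some $B\in[n]^{(t)}$.
\end{theorem}

The original statement asserts the existence of suitable $c(q,t)>0$ and $C(q,t)>2/q$. Here $cq\le1/384$, so $C>5/q^2>2/q$. Thus Theorem~\ref{thm:main} contains the original statement, and removes the dependence of its constants on $t$.

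We also reprove the principal $k$-uniform result of~\cite{EKL} (Theorem~1.5 there). In its statement, a binomial coefficient with a negative entry is zero.

\begin{theorem}\label{thm:uniform}
Given $t\in\mathbb N$ and $\eta>0$, one can find $\delta_0>0$ with this property. Whenever $n,k,d\in\mathbb N$, $k\le(\frac1{t+1}-\eta)n$, and $\A\subset[n]^{(k)}$ is $t$-intersecting with $|\A|>(1-\delta_0)\binom{n-t}{k-t}$ and
\begin{equation}\label{eq:unif}
|\A|>\binom{n-t}{k-t}-\binom{n-t-d}{k-t}+(2^t-1)\binom{n-t-d}{k-t-d+1},
\end{equation}
some $B\in[n]^{(t)}$ satisfies $|\A\setminus\s_B|\le(2^t-1)\binom{n-t-d}{k-t-d+1}$.
\end{theorem}

\subsection{Our methods}

As in~\cite{EKL}, we first find a $t$-umvirate roughly approximating $\F$, and then bootstrap. The difficulty lies in the first step. In~\cite{EKL}, Russo's lemma locates a bias at which $\F$ has small edge boundary, and the umvirate is supplied by the isoperimetric stability theorem of~\cite{EKLiso}.

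We start instead from the classical inequality $\mu_p(\F)^{\log_pq}\le\mu_q(\F)$ for increasing families; see~\cite[Theorem~2.38]{Grimmett}, or~\cite{CLL} for a recent presentation of the inductive proof. For $q^2\le p<q$, we sharpen it to
\[
\mu_p(\F)^{\log_pq}+\tfrac12q(q-p)\dist(\F)\le\mu_q(\F),
\]
where $\dist(\F)$ is the $\mu_q$-distance from $\F$ to the nearest family that is an umvirate or is empty.

To see why induction gives this, split $\F$ along any coordinate. We may put that coordinate into $B$, at a cost proportional to the lower section. Or we may leave it out, at a cost proportional to the difference of the two sections. The slack in the one-dimensional inequality always pays for the cheaper choice. In particular, we never have to look for an influential coordinate.

A second short induction reduces the case $p<q^2$ to the case $p=q^2$. The bootstrapping step is that of~\cite{EKL}. We run it from an estimate in $\mu_q$, rather than $\mu_p$, so that a single calculation covers all $p$.

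\subsection*{Organization of the paper}

Section~\ref{sec:tools} contains the one-dimensional inequality. Section~\ref{sec:biased} proves Theorem~\ref{thm:main}, quoting no outside results. Section~\ref{sec:uniform} proves Theorem~\ref{thm:uniform}, quoting three classical theorems. Sections~\ref{sec:compare} and~\ref{sec:open} discuss earlier work and open questions.

\section{Definitions and tools}\label{sec:tools}

\subsection{Definitions and notation}

For $0<p<q<1$, define $\beta>1>\gamma>0$ and $\kappa\in[0,1]$ by
\[
p=q^\beta,\qquad 1-p=(1-q)^\gamma,\qquad
\kappa:=\begin{cases}\frac12q(q-p)&\text{if }p\ge q^2,\\0&\text{if }p<q^2.\end{cases}
\]
For $\F\subset\p([n])$, let $\dist(\F)$ be the minimum of $\mu_q(\F\triangle\s)$, where $\s$ is either the empty family or $\s_B$ for some $B\subset[n]$. The \emph{sections} of $\F$ are
\[
\F_0:=\{A\subset[n-1]:A\in\F\},\qquad \F_1:=\{A\subset[n-1]:A\cup\{n\}\in\F\},
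\]
regarded as subfamilies of $\p([n-1])$. We have $\mu_p(\F)=(1-p)\mu_p(\F_0)+p\mu_p(\F_1)$. If $\F$ is increasing, then so are its sections, and $\F_0\subset\F_1$.

\subsection{A two-point inequality}

\begin{lemma}\label{lem:two}
If $0<p<q<1$ and $0\le x\le y$, then
\[
\bigl((1-p)x^\beta+py^\beta\bigr)^{1/\beta}+\kappa\min\{x,y-x\}\le(1-q)x+qy.
\]
\end{lemma}

\begin{proof}
Equality holds if $x=0$, so let $x>0$. Call the first term on the left $N$, and call the right-hand side $M$. Since $p=q^\beta$,
\begin{align*}
M^\beta-N^\beta&=M^\beta-x^\beta-(qy)^\beta+(qx)^\beta\\
&=\beta(\beta-1)\int_0^{(1-q)x}\!\!\int_0^{q(y-x)}(qx+u+v)^{\beta-2}\,dv\,du\ \ge\ 0.
\end{align*}
This settles the case $p<q^2$. If $p\ge q^2$, then $\beta\le2$, so the integrand is at least $M^{\beta-2}$. Also $M^\beta-N^\beta\le\beta M^{\beta-1}(M-N)$ by convexity. Hence
\[
M-N\ge q\cdot(\beta-1)(1-q)\cdot\frac{x(y-x)}{M}.
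\]
Bernoulli's inequality $q^\beta\ge1-\beta(1-q)$ gives $(\beta-1)(1-q)\ge q-p$. As $M\le y$, the last fraction is at least $\frac12\min\{x,y-x\}$.
\end{proof}

\section{The biased stability theorem}\label{sec:biased}

\subsection{Rough stability for large $p$}

\begin{proposition}\label{prop:key}
If $0<p<q<1$ and $\F\subset\p([n])$ is increasing, then
\[
\kappa\dist(\F)\le\mu_q(\F)-\mu_p(\F)^{1/\beta}.
\]
In particular, $\mu_p(\F)\le\mu_q(\F)^\beta$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ both sides vanish. For $n\ge1$, put $x:=\mu_p(\F_0)^{1/\beta}$ and $y:=\mu_p(\F_1)^{1/\beta}$, so that $x\le y$, and write
\[
\mu_q(\F_0)=x+E_0,\qquad\mu_q(\F_1)=y+E_1,\qquad E:=(1-q)E_0+qE_1.
\]
By induction, $E_i\ge\kappa\dist(\F_i)\ge0$. By Lemma~\ref{lem:two},
\[
\mu_q(\F)-\mu_p(\F)^{1/\beta}\ge E+\kappa\min\{x,y-x\}.
\]
So it suffices to bound $\kappa\dist(\F)$ both by $E+\kappa x$ and by $E+\kappa(y-x)$.

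Let $\s^i$ attain $\dist(\F_i)$. The three families whose pairs of sections are $(\emptyset,\s^1)$, $(\s^1,\s^1)$ and $(\s^0,\s^0)$ are each empty or an umvirate. Comparing $\F$ with the first gives
\[
\kappa\dist(\F)\le\kappa(1-q)(x+E_0)+qE_1\le E+\kappa x.
\]
For the other bound, note that $\mu_q(\F_0\triangle\F_1)=y-x+E_1-E_0$. If $E_1\le E_0$, we compare $\F$ with the second family. The triangle inequality gives
\[
\kappa\dist(\F)\le E_1+\kappa(1-q)(y-x+E_1-E_0)\le E+\kappa(y-x).
\]
If $E_1>E_0$, we compare $\F$ with the third. As $E=E_0+q(E_1-E_0)$, we get
\[
\kappa\dist(\F)\le E_0+\kappa q(y-x+E_1-E_0)\le E+\kappa(y-x).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rough}
Let $t\in\mathbb N$, $q^2\le p<q<1$ and $0\le\sigma<(1-q)/2$. If $\F\subset\p([n])$ is increasing, with
\[
\mu_q(\F)\le q^t\quad\text{and}\quad\mu_p(\F)\ge p^t\bigl(1-\tfrac12q(q-p)\sigma\bigr),
\]
then $\mu_q(\F\triangle\s_B)\le\sigma q^t$ for some $B\in[n]^{(t)}$.
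\end{corollary}

\begin{proof}
We have $q^t(1-\kappa\sigma)\le\mu_p(\F)^{1/\beta}\le\mu_q(\F)\le q^t$, so Proposition~\ref{prop:key} gives $\dist(\F)\le\sigma q^t$. A family $\s$ attaining this distance satisfies $|\mu_q(\s)-q^t|\le2\sigma q^t<(1-q)q^t$. Since $\mu_q(\s)\in\{0,1,q,q^2,\ldots\}$, it follows that $\s$ is a $t$-umvirate.
\end{proof}

\subsection{Rough stability for all $p$}

The next lemma appears in~\cite{EKL}, where it is derived from the Kruskal--Katona theorem by a limiting argument. We prove it directly.

\begin{lemma}\label{lem:lex}
Let $0<p<q<1$, and put $\phi(z):=1-(1-z)^\gamma$ for $z\in[0,1]$. If $t\ge0$ is an integer and $\F\subset\p([n])$ is increasing with $\mu_q(\F)\le q^tz$, then $\mu_p(\F)\le p^t\phi(z)$.
\end{lemma}

\begin{proof}
The function $\phi$ is increasing and convex, with $\phi(q)=p$ and $\phi(1)=1$. For $0\le x\le y\le1$,
\begin{equation}\label{eq:phi}
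(1-p)\phi(x)+p\phi(y)\le\phi\bigl((1-q)x+qy\bigr).
\end{equation}
Indeed, this is Lemma~\ref{lem:two}, with its remainder term dropped, for the biases $1-q<1-p$ (whose exponent is $1/\gamma$) and the points $(1-y)^\gamma\le(1-x)^\gamma$.

We use induction on $n$, and may assume that $\mu_q(\F)=q^tz$. If $n=0$, then either $\F$ is empty, or $t=0$ and $z=1$; both cases are clear. For $n\ge1$, write $\mu_q(\F_0)=q^tx$ and $\mu_q(\F_1)=q^ty$. Then $z=(1-q)x+qy$ and $x\le z\le y$. If $y\le1$, apply the induction hypothesis to both sections and use~\eqref{eq:phi}.

If $y>1$, then $t\ge1$, and $\mu_q(\F_1)=q^{t-1}\cdot qy$ with $qy\le z\le1$. The induction hypothesis, used with $t-1$ for $\F_1$, gives
\[
\mu_p(\F)\le p^t\bigl((1-p)\phi(x)+\phi(qy)\bigr).
\]
This is at most $p^t\phi(z)$, because~\eqref{eq:phi} at the points $x,1$, followed by convexity, yields
\[
(1-p)\phi(x)\le\phi\bigl(q+(1-q)x\bigr)-\phi(q)\le\phi\bigl(qy+(1-q)x\bigr)-\phi(qy).\qedhere
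\]
\end{proof}

From now on, put $w_0:=q(1-q)/3$.

\begin{proposition}\label{prop:rough}
Under the hypotheses of Theorem~\ref{thm:main}, some $B\in[n]^{(t)}$ satisfies $\mu_q(\F\triangle\s_B)\le(1-q)q^tw_0$.
\end{proposition}

\begin{proof}
Let $r:=\max\{p,q^2\}$ and $\gamma':=\log_{1-r}(1-p)\in(0,1]$. By Proposition~\ref{prop:key}, we can write $\mu_r(\F)=r^t(1-\theta)$ with $\theta\in[0,1]$. Then
\[
\mu_p(\F)\le p^t(1-\theta^{\gamma'}),
\]
trivially if $p=r$, and otherwise by Lemma~\ref{lem:lex} for the biases $p<r$.

If $p\ge1/C$, then~\eqref{eq:large} gives $\theta\le\theta^{\gamma'}\le c(q-p)\le c(q-r)/(1-q)$.

If $p<1/C$, then $r=q^2$, and~\eqref{eq:large} gives $\theta^{\gamma'}\le1-Cp\le(1-p)^C=(1-r)^{C\gamma'}$. Hence $\theta\le e^{-Cq^2}=cq=c(q-r)/(1-q)$.

By the choice of $c$, in both cases $\theta\le\frac12q(q-r)\sigma$ with $\sigma:=(1-q)w_0$. Now apply Corollary~\ref{cor:rough} with $r$ in place of $p$.
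\end{proof}

\subsection{Bootstrapping}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B$ from Proposition~\ref{prop:rough}, and relabel so that $B=[t]$. Write $\mu_q(\F\setminus\s_B)=(1-q)q^tw$, where $0\le w\le w_0$.

Classify the members of $\F\setminus\s_B$ by the least $i\in[t]$ that they omit. The families $\G_i:=\{X\subset[n]\setminus[i]:X\cup[i-1]\in\F\}$ are increasing. Proposition~\ref{prop:key} and the inequality $\sum a_i^\beta\le(\sum a_i)^\beta$ for $a_i\ge0$ therefore give
\begin{equation}\label{eq:out}
\frac{\mu_p(\F\setminus\s_B)}{1-p}=\sum_{i=1}^tp^{i-1}\mu_p(\G_i)\le\Bigl(\sum_{i=1}^tq^{i-1}\mu_q(\G_i)\Bigr)^\beta=p^tw^\beta.
\end{equation}
Next, $\mu_q(\F\cap\s_B)\le q^t(1-(1-q)w)$, so Lemma~\ref{lem:lex} gives $\mu_p(\F\cap\s_B)\le p^t(1-(1-p)w^\gamma)$. Adding the two estimates,
\[
\mu_p(\F)\le p^t\bigl(1-(1-p)f(w)\bigr),\qquad\text{where }f(s):=s^\gamma-s^\beta.
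\]
Define $v>0$ by $\epsilon=pv^\beta$. Then $\tilde c\,\epsilon^{\gamma/\beta}=(1-p)v^\gamma$, and~\eqref{eq:eps} reads $\mu_p(\F)\ge p^t(1-(1-p)f(v))$. Thus $f(w)\le f(v)$.

We check that $f$ is strictly increasing on $[0,w_0]$. Bernoulli's inequality gives $\frac1{1-p}=\bigl(1+\frac q{1-q}\bigr)^\gamma\le1+\frac{\gamma q}{1-q}$, so
\[
\gamma\ge\frac{p(1-q)}{q(1-p)}=q^{\beta-1}(1-q)^{1-\gamma}.
\]
As $\beta\le3^{\beta-1}$, we get $\gamma/\beta\ge(q/3)^{\beta-1}(1-q)^{1-\gamma}\ge w_0^{\beta-\gamma}$. Hence $f'(s)=s^{\gamma-1}(\gamma-\beta s^{\beta-\gamma})>0$ for $0<s<w_0$.

Since $w\le w_0$ and $f(w)\le f(v)$, we conclude that $w\le v$. By~\eqref{eq:out},
\[
\mu_p(\F\setminus\s_B)\le(1-p)p^tv^\beta=(1-p)p^{t-1}\epsilon.\qedhere
\]
\end{proof}

\section{Families of $k$-element sets}\label{sec:uniform}

\subsection{Three classical theorems}

For a family $\G$ of $h$-sets, let $\partial_j\G$ be the family of $j$-sets contained in some member of $\G$. For real $x\ge0$, put $\binom xj:=x(x-1)\cdots(x-j+1)/j!$.

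\begin{theorem}[Wilson~\cite{Wilson}]\label{thm:W}
If $k\ge t\ge1$ and $n\ge(t+1)(k-t+1)$, then every $t$-intersecting $\A\subset[n]^{(k)}$ has $|\A|\le\binom{n-t}{k-t}$. When $n>(t+1)(k-t+1)$, equality forces $\A$ to lie in a $t$-umvirate.
\end{theorem}

\begin{theorem}[Kruskal--Katona, in the form of Lov\'asz~{\cite[Problem~13.31]{Lovasz}}]\label{thm:L}
If $\G$ consists of $\binom xh$ sets of size $h\ge1$, where $x\ge h$ is real, then $|\partial_j\G|\ge\binom xj$ for $0\le j\le h$.
\end{theorem}

\begin{theorem}[Katona~\cite{Katona}]\label{thm:K}
If $\G$ is an $s$-intersecting family of $h$-sets, then $|\partial_j\G|\ge|\G|$ for $h-s\le j\le h$.
\end{theorem}

In this section $q:=1/(t+1)$. By the standard limiting argument of~\cite{DS,FT03}, every $t$-intersecting $\F\subset\p([n])$ has $\mu_q(\F)\le q^t$. Indeed, for $N=(t+1)j\ge n$, the family $\{A\in[N]^{(j)}:A\cap[n]\in\F\}$ has density at most $q^t$ in $[N]^{(j)}$ by Theorem~\ref{thm:W}, and this density tends to $\mu_q(\F)$ as $j\to\infty$.

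\subsection{Proof of Theorem~\ref{thm:uniform}}

Fix $t$ and $\eta$. Decreasing $\eta$, we may assume that $p:=q-\eta/2\ge q^2$. Suppose that the theorem fails, and take a sequence of counterexamples $(n,k,d,\A)$ for values of $\delta_0$ tending to $0$. All limits below are along this sequence. Put
\[
m:=n-t,\qquad l:=k-t,\qquad h:=m-l-1,\qquad K:=2^t-1.
\]
A counterexample is non-empty, so $l\ge0$, and it lies in no $t$-umvirate. Theorem~\ref{thm:W} therefore gives $|\A|=(1-\delta)\binom ml$ with $0<\delta=o(1)$. As $\delta\ge2^{-n}$, we have $n\to\infty$. Since $k\le(\frac12-\eta)n$, we may assume that
\begin{equation}\label{eq:h}
h\ge(\tfrac12+\eta)n-1\ge n/2,\qquad l+1\le(1-2\eta)h.
\end{equation}

\subsubsection*{Finding the umvirate}

Let $\F$ consist of all supersets of members of $\A$. It is increasing and $t$-intersecting, so $\mu_q(\F)\le q^t$. Write $|\A|=\binom z{n-k}$ with $n-k\le z\le m$, and apply Theorem~\ref{thm:L} to the complements of the members of $\A$. For $k\le j\le n$, the number of $j$-sets in $\F$ is at least
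\[
\binom z{n-j}\ge(1-\delta)\binom m{n-j}=(1-\delta)\binom m{j-t},
\]
because $\binom zi/\binom mi$ is non-increasing for $0\le i\le n-k$. Since $l/m\le p-\eta/2$, Chebyshev's inequality gives
\[
\mu_p(\F)\ge(1-\delta)p^t\Pr\{\Bin(m,p)\ge l\}=(1-o(1))p^t.
\]
By Corollary~\ref{cor:rough}, there is $B\in[n]^{(t)}$ with $\mu_q(\F\triangle\s_B)=o(1)$.

\subsubsection*{Counting the sets outside and inside}

Let $\D$ consist of the $(l+1)$-subsets of $[n]\setminus B$ contained in some member of $\A\setminus\s_B$. For $T\subsetneq B$ and $s=t-|T|$, the family $\{A\setminus B:A\in\A,\ A\cap B=T\}$ is an $s$-intersecting family of $(l+s)$-sets. By Theorem~\ref{thm:K}, it has at most $|\D|$ members. In particular $\D\ne\emptyset$. Writing $|\D|=\binom xh$ with $h\le x\le m$, we obtain
\begin{equation}\label{eq:outside}
|\A\setminus\s_B|\le K\binom xh.
\end{equation}

Suppose that $X\subset[n]\setminus B$ is disjoint from some $D\in\D$, where $D\subset A\in\A$. Then $|(X\cup B)\cap A|\le|A\setminus D|=t-1$, so $X\cup B\notin\F$. Apply Theorem~\ref{thm:L} to the complements in $[n]\setminus B$ of the members of $\D$, which have size $h$. It shows that for $0\le j\le h$, the family $\s_B\setminus\F$ has at least $\binom xj$ members of size $t+j$.

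We use this twice. Taking $j=l$ and adding~\eqref{eq:outside} gives
\begin{equation}\label{eq:g}
|\A|\le\binom ml-g(x),\qquad\text{where }g(y):=\binom yl-K\binom yh.
\end{equation}
Summing over $j$ instead, with $a:=\lfloor x\rfloor$, gives
\[
\mu_q(\s_B\setminus\F)\ge q^t(1-q)^{m-a}\Pr\{\Bin(a,q)\le h\}.
\]
The left-hand side tends to $0$. The probability tends to $1$, by~\eqref{eq:h} and $aq\le n/2$. Hence $m-x\to\infty$. As $l+1\ge m-x$, we may assume that $l\ge1$.

\subsubsection*{Bootstrapping}

We claim that, far enough along the sequence, $g$ is increasing on $[h-1,x]$. Let $y$ lie in this interval. The polynomial $\binom yj$ is convex on $[j-1,\infty)$. Bounding derivatives by differences and using Pascal's rule, we get
\[
g'(y)\ge\binom{y-1}{l-1}-K\binom y{h-1}.
\]
Put $u:=m-y-2$, so that $m-x-2\le u\le l$. Reversing the order of the numerators in the first product below, we find
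\[
\frac{\binom y{h-1}}{\binom{y-1}{l-1}}
=\frac yl\prod_{i=l+1}^{h-1}\frac{y+1-i}{i}
=\frac yl\prod_{i=l+1}^{h-1}\Bigl(1-\frac ui\Bigr)
\le\frac yl\Bigl(\frac{l+1}{h}\Bigr)^u,
\]
where we used $0<1-u/i\le e^{-u/i}\le(i/(i+1))^u$. By~\eqref{eq:h}, $y/l\le4h/(l+1)$, so the ratio is at most $4(1-2\eta)^{m-x-3}=o(1)$. This proves the claim.

Finally, let $y_0:=\max\{m-d,h-1\}$. Then $\binom{m-d}l\le\binom{y_0}l$. Also $\binom{m-d}{l-d+1}=\binom{y_0}h$, both sides being zero if $d>l+1$. So~\eqref{eq:unif} implies $|\A|>\binom ml-g(y_0)$, and~\eqref{eq:g} gives $g(x)<g(y_0)$. By the claim, $y_0>x$. Now~\eqref{eq:outside} yields
\[
|\A\setminus\s_B|\le K\binom{y_0}h=(2^t-1)\binom{n-t-d}{k-t-d+1},
\]
contrary to the choice of $\A$. \qed

\section{A comparison with earlier work}\label{sec:compare}

\subsection{The biased setting}

The only earlier proof of Theorem~\ref{thm:main} known to us (with constants depending on $t$) is the one in~\cite{EKL}, which rests on~\cite{EKLiso}. The argument of~\cite{EKLiso}, like that of Ellis~\cite{Ellis} before it, is inductive. It already uses the dichotomy that, near equality, either one section is small or the two are nearly equal. It goes on to prove that an influential coordinate exists, and needs two bootstrapping lemmas to close the induction. The additive form of Proposition~\ref{prop:key} makes these steps unnecessary.

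Dividing Proposition~\ref{prop:key} by $q-p$ and letting $p\to q$ gives, for non-empty increasing $\F$,
\[
q\frac{d}{dq}\mu_q(\F)-\mu_q(\F)\log_q\mu_q(\F)\ge\tfrac12q^2\dist(\F).
\]
For fixed $q$, this is the isoperimetric stability theorem of~\cite{EKLiso} for increasing families, without its logarithmic gain. We do not recover that gain, and Theorem~\ref{thm:main} does not need it. Kahn and Park~\cite{KP} obtained a linear bound of this kind by another route, for the uniform measure and fixed codimension.

Among recent stability results for cross-intersecting families, that of Wu and Feng~\cite{WF} uses~\cite{EKLiso}. That of Chang, Liu and Liu~\cite{CLL} uses the comparison inequality without a remainder, and obtains its structural conclusion from the biased Friedgut--Kalai--Naor theorem.

\subsection{The uniform setting}

Passing to the up-closure follows~\cite{DF,Friedgut,EKL}, and the use of Theorem~\ref{thm:K} in~\eqref{eq:outside} is taken from~\cite{EKL}. Our estimate of $g'$ replaces the inductive analysis of lexicographic cross-intersecting pairs in that paper. Real-parameter estimates of this type are familiar in cross-intersection problems; see Frankl and Tokushige~\cite{FT92} and Kupavskii and Zakharov~\cite{KZ}.

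Other approaches cover different ranges. The shifting argument of~\cite{EKLak} handles the whole Ahlswede--Khachatrian theorem, but needs $k/n$ bounded away from zero and loses constant factors. Wen and Lv~\cite{WL} obtain a version of Theorem~\ref{thm:uniform} with $t$ in place of $2^t-1$, for $n\ge7(k-t+1)k^2$.

\section{Problems for further research}\label{sec:open}

\noindent\textbf{The constants.} We have not optimized $c$ and $C$. The sharp form of~\eqref{eq:large}, asked for in~\cite{EKL}, is not determined by our argument. What is the least $C$ that works for a given $q$ and all $t$?

\medskip\noindent\textbf{Other extremal families.} Proposition~\ref{prop:key} works because an umvirate remains an umvirate when a new coordinate is either required or ignored. Is there a similar induction for the families $\{A:|A\cap[t+2r]|\ge t+r\}$?

\begin{thebibliography}{99}

\bibitem{CLL} F. Chang, H. Liu and M. Liu, A sharp $p$-biased product bound for $r$-cross-intersecting families, arXiv:2606.15618.

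\bibitem{DF} I. Dinur and E. Friedgut, Intersecting families are essentially contained in juntas, \emph{Combin. Probab. Comput.} \textbf{18} (2009), 107--122.

\bibitem{DS} I. Dinur and S. Safra, On the hardness of approximating minimum vertex cover, \emph{Ann. of Math.} \textbf{162} (2005), 439--485.

\bibitem{Ellis} D. Ellis, Almost isoperimetric subsets of the discrete cube, \emph{Combin. Probab. Comput.} \textbf{20} (2011), 363--380.

\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry, \emph{J. Eur. Math. Soc.} \textbf{21} (2019); arXiv:1604.02160.

\bibitem{EKLiso} D. Ellis, N. Keller and N. Lifshitz, On a biased edge isoperimetric inequality for the discrete cube, arXiv:1702.01675.

\bibitem{EKLak} D. Ellis, N. Keller and N. Lifshitz, Stability for the complete intersection theorem, and the forbidden intersection problem of Erd\H{o}s and S\'os, \emph{J. Eur. Math. Soc.} \textbf{26} (2024), 1611--1654.

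\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} \textbf{12} (1961), 313--320.

\bibitem{Frankl} P. Frankl, Erd\H{o}s--Ko--Rado theorem with conditions on the maximal degree, \emph{J. Combin. Theory Ser. A} \textbf{46} (1987), 252--263.

\bibitem{FT92} P. Frankl and N. Tokushige, Some best possible inequalities concerning cross-intersecting families, \emph{J. Combin. Theory Ser. A} \textbf{61} (1992), 87--97.

\bibitem{FT03} P. Frankl and N. Tokushige, Weighted multiply intersecting families, \emph{Studia Sci. Math. Hungar.} \textbf{40} (2003), 287--291.

\bibitem{Friedgut} E. Friedgut, On the measure of intersecting families, uniqueness and stability, \emph{Combinatorica} \textbf{28} (2008), 503--528.

\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd edition, Springer, 1999.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} \textbf{18} (1967), 369--384.

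\bibitem{KP} J. Kahn and J. Park, An isoperimetric inequality for the Hamming cube and some consequences, arXiv:1909.04274.

\bibitem{Katona} G. O. H. Katona, Intersection theorems for systems of finite sets, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{15} (1964), 329--337.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Regular bipartite graphs and intersecting families, \emph{J. Combin. Theory Ser. A} \textbf{155} (2018), 180--189.

\bibitem{Lovasz} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{WL} J. Wen and B. Lv, A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability, arXiv:2607.03315.

\bibitem{Wilson} R. M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, \emph{Combinatorica} \textbf{4} (1984), 247--257.

\bibitem{WF} Y. Wu and L. Feng, A complete solution to the Tokushige measure conjecture and its stability, arXiv:2608.29512.

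\end{thebibliography}
\end{document}
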